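# Massive MIMO Forward Link Analysis with Pilot Contamination and Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the distribution of the forward-link signal-to-interference-plus-noise ratio (SINR) in massive MIMO networks with pilot contamination and noise. It is exact in the strong-shadowing limit, for stationary ergodic geometries and any number of antennas. It covers conjugate and zero-forcing beamforming, fractional pilot power control, and uniform and equal-SINR power allocations, and it contains the contamination-free expressions of George, Lozano and Haenggi as a special case. Unless the pilots fully invert the channel, the outage probability turns out to decay polynomially rather than exponentially. For conjugate beamforming with proportionally many antennas and users, we also find in closed form the highest SINR that any full-power allocation can deliver to almost all users. Without pilot power control, this SINR is zero if and only if the path loss exponent is at least 4.

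## I. Introduction

Pilot contamination [2] makes the SINR of a user depend on the channels of users in other cells, which is the main obstacle to a system-level analysis of massive MIMO. George, Lozano and Haenggi [1] obtained the forward-link SIR distribution and spectral efficiency of conjugate beamforming under strong shadowing. They left out contamination and noise, and assessed both by simulation.

The analyses known to us that retain contamination simplify the problem in other ways. Bai and Heath [3] take infinitely many antennas and unnormalized precoders, and simulate the normalized case. Sadeghabadi et al. [4] allow finitely many antennas but replace the contamination by its mean. Reverse-link analyses [5]–[7] postulate Poisson models for the interfering users.

Here, contamination and noise are treated with no approximation beyond strong shadowing. In that limit, the losses seen by one user are known to become Poisson [8], [9], as is the number of users per base station (BS) [10]. We show that the entire network converges locally to a Poisson-weighted tree, in the spirit of Aldous and Steele [11], and we evaluate the SINR on this tree. This yields:

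- The SINR distributions and spectral efficiencies, which extend [1, Props. 1–6] (Propositions 1 and 3).
- The exact lower tail of the SINR (Proposition 2).
- The highest SINR that can be offered to almost all users, for every ratio of antennas to users, with an allocation attaining it and a matching converse (Proposition 4).
- The limiting distribution when all cells equalize exactly and simultaneously with finitely many users, under an explicit condition (Proposition 5).

All results are asymptotic in the shadowing, and we make no claim about their accuracy at a given shadowing strength. In particular, a regular pilot reuse pattern is equivalent to a random one in the limit, which need not be so under moderate shadowing.

Sections II and III set up the model and the SINR, and Section IV describes the limiting network. Sections V and VI give the SINR distributions and spectral efficiencies, Section VII treats equalization in every cell, and Section VIII concludes. The longer proofs are in the appendices.

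## II. Network Modeling

Each BS has $N$ antennas and each user has one. There are $\tau=mL$ orthogonal pilots, divided into $L$ groups of size $m<N$.

### A. Large-scale Modeling

The BSs, marked with their pilot groups, form a stationary ergodic marked point process on $\mathbb R^2$ in which each group has density $\lambda_{\rm b}/L$. A randomly shifted lattice with regular reuse is an example. The users form an independent stationary ergodic process of density $\bar K\lambda_{\rm b}$.

Let $\eta>2$ be the path loss exponent and $\delta=2/\eta$. The normalized loss and gain between BS $\ell$ and user $u$ are

$$t_{\ell u}=\pi\lambda_{\rm b}\,\mathrm{dist}(\ell,u)^2\,\chi_{\ell u}^{-\delta},\qquad G_{\ell u}=t_{\ell u}^{-1/\delta}.$$

The shadowing coefficients $\chi_{\ell u}>0$ are IID, continuously distributed, and independent of the positions and groups. Their law has a parameter $\sigma$, and strong shadowing means, as in [9], that

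$$\mathbb E[\chi^\delta]=1,\qquad \chi\to0\ \text{in probability as }\sigma\to\infty. \tag{1}$$

Lognormal shadowing with growing variance satisfies (1) after normalization.

User $u$ associates with the BS $\ell(u)$ of least loss $T_u$. We write $G_u=T_u^{-1/\delta}$ and $r_{\ell u}=G_{\ell u}/G_u$.

### B. Number of Users per BS

A BS schedules all its users if it has at most $m$, and $m$ of them at random otherwise. It gives them distinct pilots at random from its group. A BS is *active* if it has users, and is silent otherwise. Let $K$ be the number of users scheduled by the typical BS, and put

$$f_k=\mathbb P\big[\min(\mathrm{Poisson}(\bar K),m)=k\big],\qquad p=\frac1\tau\sum_k kf_k .$$

By *fixed* $K$ we mean the heavy-load limit $\bar K\to\infty$, taken after $\sigma\to\infty$. Then $f_m=1$ and $p=1/L$.

### C. Pilots and Small-scale Modeling

The fading is IID Rayleigh and the BSs use LMMSE channel estimates. The noise powers on the reverse and forward links, $\nu_{\rm r},\nu_{\rm f}\ge0$, are constant in the normalized units above.

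User $u$ sends its pilot with power $q_u=G_u^{-\epsilon}$, where $0\le\epsilon\le1$. The simulations in [1] have $\epsilon=0$. The pilot reaches $\ell(u)$ with power

$$s_u=T_u^{-b},\qquad b=(1-\epsilon)/\delta .$$

Let $\mathcal P_u$ be the set of other users on the pilot of $u$, and abbreviate $r_{uv}=r_{\ell(v)u}$. The total power that $\ell(u)$ receives on this pilot is

$$D_u=s_u+J_u,\qquad J_u=\nu_{\rm r}+\sum_{v\in\mathcal P_u}s_v\,r_{vu}. \tag{2}$$

For $\epsilon=0$ we need no further assumption. For $\epsilon>0$, users in large coverage holes transmit strongly, and we assume

$$\mathbb E\big[R_*^{2+\epsilon\eta}\big]<\infty. \tag{3}$$

Here $R_*$ is the least radius beyond which every disk centered at the origin contains between half and twice its mean number of BSs. Lattices and Poisson point processes (PPPs) satisfy (3).

## III. Conjugate and Zero-forcing Beamforming

Let $\zeta=0$ for conjugate beamforming and $\zeta=1$ for zero-forcing, and put $N_k=N-\zeta k$. User $u$ receives a fraction $x_u$ of the power of its BS, which schedules $K_u$ users. As in [1], the fractions add up to one at each active BS, and the receivers rely on channel hardening.

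We use the standard SINR for this setting [12, Ch. 4]. For $v\in\mathcal P_u\cup\{u\}$, BS $\ell(v)$ estimates its channel to $u$ with per-antenna variance $\gamma=G_us_ur_{uv}^2/D_v$. It delivers to $u$ the noncoherent power $G_{\ell(v)u}-\zeta\gamma$ and the coherent power $N_{K_v}x_v\gamma$. For $v=u$, the latter is the desired signal. Every other active BS delivers $G_{\ell u}$. Hence

$$\mathsf{SINR}_u=\frac{N_{K_u}x_u}{W_u},\qquad W_u=\Big(1+\frac{J_u}{s_u}\Big)X_u-\zeta, \tag{4}$$

where

$$X_u=A_u+\sum_{v\in\mathcal P_u}(N_{K_v}x_v-\zeta)\frac{s_ur_{uv}^2}{D_v},\qquad A_u=1+\frac{\nu_{\rm f}}{G_u}+\sum_{\text{active }\ell\ne\ell(u)}r_{\ell u}. \tag{5}$$

By (2),

$$s_ur_{uv}\le D_v,\qquad\text{and hence}\qquad 1+\nu_{\rm f}/G_u\le X_u\le(N+1)A_u. \tag{6}$$

Until Section VII, the interfering BSs allocate their power uniformly. The typical BS uses either $x_u=1/K$ or $x_u\propto W_u$, which gives

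$$\mathsf{SINR}^{\rm Unif}_u=\frac{N_K}{KW_u},\qquad \mathsf{SINR}^{\rm Eq}=\frac{N_K}{W_1+\dots+W_K}. \tag{7}$$

With fixed $K$ and $\zeta=\epsilon=\nu_{\rm r}=\nu_{\rm f}=0$, these are the two quantities simulated in [1, Sec. IX-B].

## IV. Spatial Distribution of the Large-scale Gains

Let $\mathcal T$ be the following random tree, rooted at a BS. The children of a BS are users, whose losses to it form a PPP of rate $\bar K$ on $(0,\infty)$. The children of a user are BSs, whose losses form a PPP of rate 1. These processes are independent, the pilot groups are IID uniform, and nonadjacent vertices have zero gain. Association, scheduling and pilot assignment follow Section II.

**Lemma 1.** Along any sequence $\sigma\to\infty$, the networks seen from the typical BS can be coupled with $\mathcal T$ so that every vertex of $\mathcal T$ eventually has a counterpart in the network, and the following hold at every vertex.

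1. For each integer $t_0$, the links of loss at most $t_0$ eventually correspond one to one, and their losses converge.
2. The association, scheduling and pilots agree with probability tending to one.
3. At a user, $\sum_\ell G_{\ell u}\mathbf 1\{t_{\ell u}>t_0\}\to0$ in probability as $\sigma\to\infty$ and then $t_0\to\infty$.
4. At a scheduled user, $s_u$, $A_u$ and $J_u$ converge in probability.

*Proof:* See Appendix A.

It follows that convergence in probability is preserved by continuous operations within a cell, and by sums over $v\in\mathcal P_u$ whose terms are bounded by a multiple of $r_{uv}$ or $r_{uv}/s_u$. Indeed, items 1 and 2 handle the finitely many terms of loss at most $t_0$, and item 3 handles the rest.

Define

$$\psi(y)={}_1F_1(-\delta;1-\delta;-y)=1+\delta\int_0^1(1-e^{-yr})\,r^{-\delta-1}dr .$$

**Lemma 2.** The root of $\mathcal T$ schedules $k$ users with probability $f_k$. Given $k$, these users are IID, and each is described as follows.

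1. Its loss $T$ is unit-mean exponential. Given $T$, the ratios $r_i$ of the other BSs form a PPP on $(0,1)$ of intensity $T\delta r^{-\delta-1}$.
2. Each $r_i$ belongs to an independent copy of the root BS. With probability $jf_j/\tau$, that copy schedules $j$ users and one of them, $v$, shares the user's pilot. In that case $D_v=D'+sr_i$, where $D'$ is the value computed within the copy.
3. Its contamination $J$ is independent of all the above, and

$$\mathbb E[e^{-yJ}]=\exp\Big(-\nu_{\rm r}y-p\int_0^\infty te^{-t}\big[\psi(yt^{-b})-1\big]dt\Big). \tag{8}$$

*Proof:* See Appendix B.

The proof shows that the losses of the contaminating users form a PPP of intensity $p(1-e^{-t})$. A model of this form was introduced as an approximation in [7]. Here it is the exact limit.

## V. Spatial SINR Distributions

Let $D=T^{-b}+J$, with $T$ and $J$ as in Lemma 2, and define

$$\begin{aligned}\Psi(y,s)={}&(1-f_0-p)\,[\psi(y)-1]\\&+\sum_{j=1}^m\frac{jf_j}{\tau}\,\delta\int_0^1\Big(1-\mathbb E\exp\Big[-yr\Big(1+\frac{(N/j-2\zeta)\,sr}{sr+D}\Big)\Big]\Big)\frac{dr}{r^{1+\delta}} .\end{aligned}$$

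**Proposition 1.** As $\sigma\to\infty$, $\mathbb P[K=k]\to f_k$. Given $K=k\ge1$, the variables $W_1,\dots,W_k$ converge jointly to IID copies of a variable $W$ whose Laplace transform, for $\Re y\ge0$, is

$$\mathcal L_W(y)=e^{\zeta y}\int_0^\infty\mathbb E\exp\Big[-t-y_t\big(1+\nu_{\rm f}t^{1/\delta}\big)-t\,\Psi(y_t,t^{-b})\Big]dt, \tag{9}$$

where $y_t=y(1+t^bJ)$ and the expectation is over $J$. The CDFs of the SINRs in (7), given $K=k$, converge uniformly to

$$F_k^{\rm Unif}(\theta)=\frac12-\frac1\pi\int_0^\infty\Im\big\{e^{i\omega N_k/k}\mathcal L_W(i\theta\omega)\big\}\frac{d\omega}\omega, \tag{10}$$

$$F_k^{\rm Eq}(\theta)=\frac12-\frac1\pi\int_0^\infty\Im\big\{e^{i\omega N_k}\mathcal L_W(i\theta\omega)^k\big\}\frac{d\omega}\omega. \tag{11}$$

*Proof:* See Appendix C.

For fixed $K$, set $f_m=1$. For random $K$, average over $k\ge1$ with weights $f_k/(1-f_0)$ to describe the typical active cell, as in [1], or with weights proportional to $kf_k$ to describe the typical scheduled user.

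**Example 1.** Take fixed $K$, $\zeta=0$, no noise, and $L\to\infty$. Then $J=0$ and $\Psi=\psi-1$, so

$$\mathcal L_W(y)=\frac{e^{-y}}{\psi(y)}=\frac{1}{{}_1F_1(1;1-\delta;y)} .$$

This recovers the exact CDFs in [1, Props. 1–2]. Their Poisson averages are those in [1, Props. 3–4], where every interfering BS is taken to be active.

Contamination changes the nature of the lower tail.

**Proposition 2.** Let $\epsilon<1$ and $\alpha=2\delta/(1-\epsilon)$. As $\theta\to0$,

$$F_k^{\rm Unif}(\theta)\sim c_\alpha\Big(\frac{k\theta}{N_k}\Big)^\alpha,\qquad F_k^{\rm Eq}(\theta)\sim k^{1-\alpha}F_k^{\rm Unif}(\theta),$$

where

$$c_\alpha=\frac{p(1-\epsilon)}{2(1+\epsilon)}\,\mathbb E\big[(X/s)^\alpha\big]\in(0,\infty).$$

For $\epsilon=1$, both CDFs vanish faster than any power of $\theta$.

*Proof:* See Appendix C.

Thus, with $k\ge2$, equalization reduces deep outages if $\alpha>1$ and aggravates them if $\alpha<1$.

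**Example 2.** Let $\eta=4$ and $\epsilon=\zeta=0$, with fixed $K$ and no noise. Then $\alpha=1$ and $c_1\ge\mathbb E[(1+T)T^2]/(2L)=4/L$. The outage probability is asymptotically at least $4K\theta/(LN)$. Without contamination, it decays exponentially in $1/\theta$ [1, Prop. 1].

## VI. Spectral Efficiency

**Proposition 3.** Suppose that $\zeta=0$ or $\nu_{\rm f}>0$. Given $K=k\ge1$, the mean of $\log_2(1+\mathsf{SINR})$ converges, for the two allocations, to

$$\bar C_k^{\rm Unif}=\log_2(e)\int_0^\infty\big(1-e^{-yN_k/k}\big)\mathcal L_W(y)\frac{dy}y,$$

$$\bar C_k^{\rm Eq}=\log_2(e)\int_0^\infty\big(1-e^{-yN_k}\big)\mathcal L_W(y)^k\frac{dy}y .$$

In either case the mean sum spectral efficiency per BS converges to $\sum_kkf_k\bar C_k$.

*Proof:* If $\zeta=0$, then $\mathsf{SINR}\le N$. If $\nu_{\rm f}>0$, then (6) gives $\mathsf{SINR}_u\le NG_u/\nu_{\rm f}$, and the typical BS has a link of gain above $g$ with probability at most $\bar Kg^{-\delta}$. In both cases the logarithms are uniformly integrable. Now apply Proposition 1 and the identity $\ln(1+c/w)=\int_0^\infty(1-e^{-cy})e^{-wy}\,dy/y$. ∎

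## VII. Equal-SINR Power Allocation in Every Cell

Without contamination, the SINRs in a cell do not depend on how other BSs divide their power. With contamination they do, so equalization in every cell is a fixed-point problem over the whole network.

In this section $\zeta=0$. With $z_u=x_u/D_u$, (4) becomes

$$\mathsf{SINR}_u=\frac{z_u}{Y_u},\qquad Y_u=\frac{A_u}{Ns_u}+\sum_{v\in\mathcal P_u}r_{uv}^2z_v. \tag{12}$$

In one *round*, every BS equalizes against the current powers of the others:

$$z_u\leftarrow\frac{Y_u}{\sum_wD_wY_w}, \tag{13}$$

where $w$ runs over the scheduled users of $\ell(u)$. The rounds start from the uniform allocation.

By (6), $r_{uv}^2z_v\le r_{uv}/s_u$. Hence, by Lemma 1, the SINRs after any number of rounds converge to those on $\mathcal T$. By Lemma 2, the rounds on $\mathcal T$ take the form

$$Y^{(n)}=\frac A{Ns}+\sum_i r_i^2\,z_i^{(n)}(sr_i),\qquad z^{(n+1)}(h)=\frac{Y_1^{(n)}}{hY_1^{(n)}+\sum_{j=1}^kD_jY_j^{(n)}}, \tag{14}$$

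with $z^{(0)}(h)=1/[k(D_1+h)]$. The first sum is over the BSs that share the user's pilot. Such a BS has $k$ users with probability proportional to $kf_k$. Its user on the shared pilot is labeled 1, and $h$ is the pilot power that it receives from its parent.

### A. Many Antennas and Users

Without contamination and noise, the equalized SIR hardens to $(1-\delta)N/K$ [1]. We now find the counterpart of this value and prove that it is optimal. The worst SINR of a growing network tends to zero [13], so the natural objective is to serve all but a vanishing fraction of the users. Let $O(\theta)$ be the fraction of scheduled users whose SINR is below $\theta$.

Fix $M=N/m$. For $b<2$, define

$$\beta=\frac1{L(\eta-1)},\qquad \bar J=\nu_{\rm r}+\frac{\delta\,\Gamma(2-b)}{L(1-\delta)},$$

$$a_j=\Gamma(1+jb)+\frac{\delta}{1-\delta}\Gamma(2+jb)+\nu_{\rm f}\,\Gamma(1+1/\delta+jb),\qquad j=0,1,$$

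$$Q=\begin{pmatrix}(a_0+\bar Ja_1)/M&\beta\,[\Gamma(2-b)+\bar J]\\ a_1/M&\beta\end{pmatrix}.$$

Let $\theta^\star$ be the reciprocal of the largest eigenvalue of $Q$:

$$\theta^\star=\frac2{Q_{11}+Q_{22}+\sqrt{(Q_{11}-Q_{22})^2+4Q_{12}Q_{21}}}. \tag{15}$$

For $b\ge2$, that is, for $\epsilon\le1-4/\eta$, put $\theta^\star=0$.

**Proposition 4.** For all $M$, $L$, $\eta$, $\epsilon$ and noise powers, the following hold.

(a) If $\theta<\theta^\star$, the allocation obtained after $n$ rounds satisfies

$$\lim_{n\to\infty}\ \limsup_{m\to\infty}\ \limsup_{\bar K\to\infty}\ \limsup_{\sigma\to\infty}\ O(\theta)=0 .$$

(b) If $\theta>\theta^\star$, there is $\xi>0$ such that, for every $m$,

$$\liminf_{\bar K\to\infty}\ \liminf_{\sigma\to\infty}\ O(\theta)\ge\xi$$

under any full-power allocations that are jointly stationary with the network. These allocations may depend on all the large-scale gains.

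*Proof:* See Appendix D.

For $\epsilon=1$ the matrix $Q$ has rank one, and without noise

$$\frac1{\theta^\star}=\frac1{M(1-\delta)}\Big(1+\frac\delta{L(1-\delta)}\Big)+\frac1{L(\eta-1)} .$$

Similar terms appear in the reverse-link lower bound of [14]. For any $b<2$, we have $\theta^\star\to L(\eta-1)$ as $M\to\infty$. For $b<2$ and no noise, $\theta^\star\to(1-\delta)M$ as $L\to\infty$.

**Example 3.** Let $\eta=4$ and $M=10$, with no noise. The contamination-free SIR is 5 in linear scale, while $\theta^\star$ takes the following values.

| | $\epsilon=0$ | $\epsilon=0.5$ | $\epsilon=0.8$ | $\epsilon=1$ |
|---|---|---|---|---|
| $L=1$ | 0 | 1.15 | 1.39 | 1.36 |
| $L=4$ | 0 | 2.63 | 3.04 | 3.00 |
| $L=7$ | 0 | 3.27 | 3.66 | 3.62 |

No finite reuse factor makes up for the absence of pilot power control. That such control benefits the forward link was observed by simulation in [15].

### B. Finitely Many Antennas and Users

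Call an allocation *equalizing* if it is a fixed point of (13). One exists for almost every network, by the Schauder–Tychonoff theorem: in the variables $x_u$, (13) maps a product of simplices to itself, and it is continuous by (6) and dominated convergence.

**Proposition 5.** Let $\epsilon=1$, and suppose that

$$\kappa=\frac N\tau\cdot\frac{\delta\,(2-2\delta+p\delta)}{2-\delta}<1 .$$

Given $K=k\ge1$, the common SINR of the typical cell converges in distribution as $\sigma\to\infty$, to the same variable $\Theta$ for all equalizing allocations. This variable is determined by (14) through

$$\mathbb E\Big|\frac1\Theta-\sum_{j=1}^kD_jY_j^{(n)}\Big|\le\frac{kp\,\mathbb E[D]}{\eta-1}\,\kappa^n. \tag{16}$$

*Proof:* See Appendix E.

**Example 4.** Since $p\le1$, the condition holds whenever $N<\tau\eta/2$. For the values $\eta=4$, $N=100$ and $m=10$ used in [1], we get $\kappa<0.94$ with $L=4$ and $\kappa<0.52$ with $L=7$.

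## VIII. Conclusion

Under strong shadowing, the forward link can be analyzed exactly with contamination and noise included. The exponent $2\delta/(1-\epsilon)$ governs the outage tail, and a positive SINR can be offered to almost all users precisely when this exponent exceeds one. We have not determined whether the limit in Proposition 5 remains unique when $\epsilon<1$ or $\kappa\ge1$. Propositions 1–4 do not depend on that question.

## Appendix A: Proof of Lemma 1

We use the mass-transport principle [16]: under a translation-invariant rule for sending mass between vertices, the mean masses sent and received per unit area are equal. We realize the scheduling through IID uniform user priorities, and the pilot assignment through an independent random ordering of the pilots at each BS.

*Step 1: one vertex.* Condition on the positions and groups. For a BS $v$, let $n_v(a)$ count the users in the disk of area $a/\lambda_{\rm b}$ around $v$. The expected number of links of loss at most $t$ at $v$ is $\mathbb E[n_v(t\chi^\delta)]$.

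Almost surely, $n_v(a)/a$ vanishes near zero and tends to $\bar K$ by ergodicity, so it is bounded. By (1), $\mathbb E[\chi^\delta\mathbf 1\{\chi\le c\}]\to0$ for every $c$. Hence $\mathbb E[n_v(t\chi^\delta)]\to\bar Kt$. Likewise, the expected number of such links from a user to the BSs of one group tends to $t/L$.

Keep only the links of loss at most $t_0$, and divide $(0,t_0]$ into finitely many intervals. The *type* of a link leaving $v$ is its interval, together with the group of its far end if that end is a BS. Let $\pi_{vw}$ be the conditional probability that the link $vw$ is kept, and let $d_v=\sum_w\pi_{vw}$. We have $\max_w\pi_{vw}\to0$, because the nearest $w$ is at a positive distance.

Given $\xi\in(0,1)$, call $v$ *good* if $\max_w\pi_{vw}\le\xi$ and its expected numbers of links of the various types differ from those in $\mathcal T$ by at most $\xi$ in total. A typical BS or user is good with probability tending to one. A good vertex has $d_v\le c:=t_0\max(1,\bar K)+1$.

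At a typical vertex, $d_v$ converges almost surely to a constant, and by Campbell's formula its mean equals that constant. Scheffé's lemma therefore gives $\mathbb E[d_v\mathbf 1\{v\text{ bad}\}]\to0$.

*Step 2: finite balls.* Let $B_R$ be the ball of graph radius $R$ around the typical BS. Consider the self-avoiding paths of length $j\ge1$ from this BS whose only bad vertex is the last. Reversing them by mass transport bounds their expected number by

$$\max(1,\bar K)\,c^{j-1}\,\mathbb E[d_v\mathbf 1\{v\text{ bad}\}]\to0 .$$

So $B_R$ contains only good vertices with probability tending to one.

Explore $B_R$ breadth first. Suppose that at most $n$ vertices have been found and that the current one is good. An unrevealed link joins it to a vertex already found with probability at most $n\xi$. Its links to new vertices are independent of each other and of the past. By Le Cam's inequality, their type counts are within total variation $\sum_w\pi_{vw}^2\le c\xi$ of independent Poisson variables with the same means. These means differ from those in $\mathcal T$ by at most $(n+1)\xi$ in total.

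The corresponding ball of $\mathcal T$ is almost surely finite. Letting $\sigma\to\infty$, $\xi\to0$ and $n\to\infty$ in turn shows that the ball with its types converges in total variation. Refining the intervals gives weak convergence of the ball with its losses. The priorities and pilot orderings are IID marks, so they can be included.

Apply Skorokhod's representation theorem to the sequence of balls with $R=t_0=1,2,\dots$, which determines all the losses and marks. This gives the coupling and item 1.

*Step 3: from typical vertices to counterparts.* Suppose that a translation-invariant property holds with probabilities $e_{\rm b}$ and $e_{\rm u}$ at the typical BS and user. Let each vertex that has the property, and whose $R$-ball has at most $n$ vertices, send a unit mass to each BS in that ball. Then

$$\mathbb P[\text{some vertex of }B_R\text{ has the property}]\le\mathbb P[|B_{2R}|>n]+n(e_{\rm b}+\bar Ke_{\rm u}).$$

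By Step 2, $|B_{2R}|$ is tight. Thus an event of vanishing probability at typical vertices also has vanishing probability at the counterpart of any given vertex of $\mathcal T$.

*Step 4: scheduling.* By item 1, every user eventually has the same serving BS as in $\mathcal T$. By mass transport and Step 1, the typical BS has an associated user of loss above $t_0$ with probability at most $\bar K\,\mathbb P[T_u>t_0]\to\bar Ke^{-t_0}$. By Step 3, the set of users associated with any given BS therefore agrees with that in $\mathcal T$ with probability tending to one. Item 2 follows.

*Step 5: weak links.* At the typical user, let $\Lambda(t)$ be the expected number of links of loss at most $t$ given the positions, so that $\mathbb E[\Lambda(t)]=t$. Put $H=\sum_\ell\max(t_{\ell u},t_0)^{-1/\delta}$. Then

$$\mathbb E[H\mid\text{positions}]=\frac1\delta\int_{t_0}^\infty\Lambda(t)\,t^{-1-1/\delta}dt .$$

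Hence $\mathbb E[H]=t_0^{1-1/\delta}/(1-\delta)$ for all $\sigma$. With Step 3, this proves item 3 and the convergence of $A_u$.

By mass transport, the mean pilot power that reaches the typical BS over links of loss above $t_0$ is at most $\bar K\,\mathbb E[q_uH]$. For $\epsilon=0$ we have just bounded this quantity.

For $\epsilon>0$, put $v_*=\pi\lambda_{\rm b}R_*^2$. Then $\Lambda(t)\le2t+2v_*$ for all $t$. Since $\mathbb E[\chi^\delta\mathbf 1\{\chi^\delta>1/2\}]\ge1/2$, we also have $\Lambda(t)\ge t/4$ for $t\ge2v_*$. Given the positions, $\mathbb P[T_u>t]\le e^{-\Lambda(t)}$, so $q_u=T_u^{\epsilon/\delta}$ has conditional mean at most a constant times $1+v_*^{\epsilon/\delta}$.

Given the positions the losses are independent, $q_u$ increases with them, and $H$ decreases with them. Harris's inequality gives, for $t_0\ge1$ and uniformly in $\sigma$,

$$\mathbb E[q_uH]\le\text{const}\cdot\mathbb E\big[(1+v_*^{\epsilon/\delta})(1+v_*)\big]\,t_0^{1-1/\delta}.$$

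The expectation is finite by (3). By Step 3, the weak links thus contribute negligibly to $J_u$. The remaining terms converge by items 1 and 2, as does $s_u$. This proves item 4. ∎

## Appendix B: Proof of Lemma 2

Mark each child of the root, at loss $t$, with the least loss $t'$ to its own children. The pairs $(t,t')$ form a PPP of intensity $\bar Ke^{-t'}$. Its restrictions to $t<t'$ and to $t'<t$ are independent, together with their subtrees.

The users with $t<t'$ associate with the root. Their losses have intensity $\bar Ke^{-t}$, so they are IID exponential and their number is Poisson with mean $\bar K$. Scheduling does not depend on these losses. Given that such a user has loss $T$, its children form a unit-rate PPP on $(T,\infty)$. The map $r=(T/t)^{1/\delta}$ gives item 1.

Each of these children roots an independent copy of $\mathcal T$. Its parent is served elsewhere and does not affect the scheduling there. The parent only adds the power $sr_i$ to one pilot. A BS with $j$ users occupies a given pilot with probability $j/\tau$. This gives item 2.

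A user with $t'<t$ associates with one of its children, which has an independent Poisson number $n$ of other users. It is scheduled with probability

$$\mathbb E\Big[\min\Big(1,\frac m{n+1}\Big)\Big]=\frac{\mathbb E[\min(n,m)]}{\bar K}=\frac{p\tau}{\bar K},$$

and its pilot is then uniform over all $\tau$ pilots. The contaminating users on the different pilots therefore form independent PPPs of intensity

$$p\,e^{-t'}\mathbf 1\{t'<t\}\,dt'\,dt. \tag{17}$$

Each contributes the power $t'^{\,\epsilon/\delta}t^{-1/\delta}$. The Laplace functional of (17), with the substitution $r=(t'/t)^{1/\delta}$, gives (8). The users of the root have distinct pilots and disjoint subtrees, so they are independent. ∎

*Fixed $K$.* The model with finite $\bar K$ can be obtained from the one with $f_m=1$ by thinning. Each BS retains a random subset of its $m$ users, of size $k$ with probability $f_k$, and each point of (17) is retained with probability $pL$. As $\bar K\to\infty$, any given BS retains all its users with probability tending to one, and each $J$ converges in probability. By (6) and dominated convergence, so do $W$ and the variables in (14). This justifies setting $f_m=1$.

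## Appendix C: Proof of Propositions 1 and 2

By (6), the terms of the sum defining $X_u$ are bounded in absolute value by $Nr_{uv}$. Lemma 1 therefore gives the joint convergence of $K$ and the $W_u$, and Lemma 2 shows that the limits are IID.

Given $T=t$, the variable $X-1-\nu_{\rm f}t^{1/\delta}$ is a sum over an independently marked PPP. A silent BS contributes 0. An active BS that does not use the pilot, which occurs with probability $1-f_0-p$, contributes $r$. A BS with $j$ users that does use it contributes

$$r\Big(1+\frac{(N/j-2\zeta)\,sr}{sr+D}\Big)\ge0 .$$

Consequently,

$$\mathbb E[e^{-yX}\mid T=t]=\exp\big[-y(1+\nu_{\rm f}t^{1/\delta})-t\Psi(y,t^{-b})\big].$$

Since $J$ is independent of $(T,X)$, (4) gives (9).

The Lévy measure of $J$ is infinite, so $J$ has no atoms, and hence neither does $W$. The limiting CDFs are thus continuous and the convergence is uniform. The Gil-Pelaez inversion formula gives (10) and (11). This proves Proposition 1.

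Now let $\epsilon<1$ and put $t_w=w^{-\delta/(1-\epsilon)}$. By (17), the Lévy measure of $J$ gives $(w,\infty)$ the mass

$$p\int_0^{t_w}e^{-t}\big(t^\epsilon t_w^{1-\epsilon}-t\big)dt\ \sim\ \frac{p(1-\epsilon)}{2(1+\epsilon)}\,w^{-\alpha},\qquad w\to\infty.$$

If the Lévy tail of a nonnegative infinitely divisible variable varies regularly, the tail of the variable is asymptotically equal to it [17]. So $\mathbb P[J>w]$ has the same asymptotics.

Given $T$, the sum in $A$ has jumps at most 1 and cumulants linear in $T$. By (6), $X$ and $X/s$ therefore have all moments. Breiman's lemma [18] states that if $J$ has a regularly varying tail of index $-\alpha$, and $V\ge0$ is independent of $J$ with a finite moment of order above $\alpha$, then $\mathbb P[JV>w]\sim\mathbb E[V^\alpha]\,\mathbb P[J>w]$.

Apply this to $W=J\,(X/s)+(X-\zeta)$, whose second term has all moments. We obtain $\mathbb P[W>w]\sim c_\alpha w^{-\alpha}$. A sum of $k$ independent copies has asymptotically $k$ times this tail, and (7) gives the claim.

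For $\epsilon=1$ the jumps of $J$ are at most 1, so $W$ has all moments, and Markov's inequality completes the proof. ∎

## Appendix D: Proof of Proposition 4

Take $f_m=1$ in Lemma 2. Sums over $i$ are over the BSs that share the pilot. Campbell's formula gives

$$\mathbb E\Big[\sum_ir_i^2\,\Big|\,T\Big]=\beta T,\qquad \mathbb E[A\mid T]=1+\nu_{\rm f}T^{1/\delta}+\frac{\delta T}{1-\delta}.$$

By (17), $\mathbb E[J]=\bar J$ if $b<2$, and $\mathbb E[J]=\infty$ otherwise. For $b<2$ it follows that

$$Q=\mathbb E\begin{pmatrix}DA/(Ms)&D\sum_ir_i^2\\ A/(Ms)&\sum_ir_i^2\end{pmatrix}. \tag{18}$$

All entries are positive, so the largest eigenvalue exceeds $Q_{22}$. That is, $\beta\theta^\star<1$.

### Achievability

We may assume $b<2$. Put $Z=mz$ and $U=mY$, so that (14) reads

$$U^{(n)}=\frac A{Ms}+\sum_ir_i^2Z_i^{(n)}(sr_i),\qquad Z^{(n+1)}(h)=\frac{U_1^{(n)}}{\frac1m\big(hU_1^{(n)}+\sum_{j\le m}D_jU_j^{(n)}\big)} .$$

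Couple all values of $m$ by giving every BS an infinite IID sequence of users and keeping the first $m$.

Since $D_jU_j^{(n)}\ge1/M$, we have $Z^{(n+1)}(h)\le MU_1^{(n)}$. Hence $Z^{(n)}(h)\le H^{(n)}$, where

$$H^{(0)}=\frac1s,\qquad H^{(n+1)}=\frac As+M\sum_ir_i^2H_i^{(n)} .$$

These bounds do not depend on $m$ or $h$. By (18), $H^{(n)}$ and $DH^{(n)}$ are integrable.

Suppose that $Z^{(n)}(h)\to\bar Z^{(n)}(h)$ in probability for every $h$ as $m\to\infty$. This holds for $n=0$. By dominated convergence, $U^{(n)}$ and $DU^{(n)}$ converge in $L^1$ to limits $\bar U^{(n)}$ and $D\bar U^{(n)}$. The law of large numbers then gives the induction step, with

$$\bar Z^{(n+1)}=\theta_n\bar U^{(n)},\qquad \theta_n=1/\mathbb E[D\bar U^{(n)}].$$

For $n\ge1$, $\bar Z^{(n)}$ does not depend on $h$. Writing $\mu_n$ for its mean, (18) gives

$$\begin{pmatrix}1\\ \mu_{n+1}\end{pmatrix}=\theta_n\,Q\begin{pmatrix}1\\ \mu_n\end{pmatrix}.$$

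By the Perron–Frobenius theorem, $\mu_n$ converges and $\theta_n\to\theta^\star$.

The differences $e_n=\mathbb E|\bar U^{(n+1)}-\bar U^{(n)}|$ satisfy

$$e_n\le\beta\theta_ne_{n-1}+\beta\,|\theta_n-\theta_{n-1}|\,\mathbb E[\bar U^{(n-1)}].$$

The last expectation is bounded and $\beta\theta^\star<1$, so $e_n\to0$. Since $\bar U^{(n)}\ge A/(Ms)>0$, the ratio $\bar U^{(n)}/\bar U^{(n+1)}$ tends to 1 in probability.

After $n+1$ rounds, a user of the root has SINR $Z^{(n+1)}(0)/U^{(n+1)}$. As $m\to\infty$ this tends in probability to $\theta_n\bar U^{(n)}/\bar U^{(n+1)}$, which tends in probability to $\theta^\star$ as $n\to\infty$. This proves (a).

### Converse

We work in the actual network. Fix an integer $d$, and draw an arc $u\to v$ if $v\in\mathcal P_u$ and $d\,s_ur_{uv}>D_v$. By (2), fewer than $d$ arcs enter any user. Define $V_u^{(0)}=0$ and

$$V_u^{(n+1)}=\theta\Big(\frac{A_u}{Ms_u}+\sum_{v:\,u\to v}r_{uv}^2V_v^{(n)}\Big).$$

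These variables do not depend on the allocation.

Call $u$ *clean* if every user reachable from it in at most $n$ arcs, itself included, has SINR at least $\theta$. By (12) and induction, a clean user has $mz_u\ge V_u^{(n)}$, that is, $mx_u\ge D_uV_u^{(n)}$.

Any user is reachable in at most $n$ arcs from at most $(d+1)^n$ users. By mass transport, the fraction of users that are not clean is at most $(d+1)^nO(\theta)$. Let $\hat{\mathbb E}$ denote the average over scheduled users. For any $c>0$,

$$\frac{m\,\mathbb P[K\ge1]}{\mathbb E[K]}=\hat{\mathbb E}[mx_u]\ge\hat{\mathbb E}\big[\min(D_uV_u^{(n)},c)\big]-c\,(d+1)^n\,O(\theta).$$

Let $\sigma\to\infty$ and then $\bar K\to\infty$. The left side tends to 1. All terms in $V^{(n)}$ are nonnegative and the arcs are defined by a strict inequality, so Lemma 1, the coupling in Appendix B and Fatou's lemma give

$$c\,(d+1)^n\liminf_{\bar K\to\infty}\liminf_{\sigma\to\infty}O(\theta)\ \ge\ \mathbb E\big[\min(DV^{(n)},c)\big]-1. \tag{19}$$

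The expectation is taken in the model of Lemma 2 with $f_m=1$, where it does not depend on $m$.

Let $c,d,n\to\infty$. For $b<2$, monotone convergence and (18) show that this expectation increases to

$$\varphi(\theta)=\theta Q_{11}+\theta^2Q_{12}Q_{21}\sum_{j\ge0}(\theta Q_{22})^j .$$

The relations $\det(I-\theta^\star Q)=0$ and $\theta^\star Q_{22}<1$ give $\varphi(\theta^\star)=1$. Hence $\varphi(\theta)>1$ for $\theta>\theta^\star$. For $b\ge2$ the limit is infinite for every $\theta>0$, because $\mathbb E[DV^{(1)}]\ge(\theta/M)\,\mathbb E[J]\,\mathbb E[1/s]=\infty$.

In either case, some finite $c$, $d$ and $n$, chosen independently of $m$, make the right side of (19) positive. This proves (b). ∎

## Appendix E: Proof of Proposition 5

We enclose all fixed points between upper and lower iterates, a standard device for recursions on trees [19]. Start from $z_u^-=0$ and $z_u^+=1/D_u$. At each step compute $Y^\pm$ from $z^\pm$ by (12), and update

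$$z_u^\pm\leftarrow\frac{Y_u^\pm}{D_uY_u^\pm+\sum_{w\ne u}D_wY_w^\mp}. \tag{20}$$

By monotonicity, the intervals $[z_u^-,z_u^+]$ are nested. After $n$ steps they contain every equalizing allocation, as well as the result of $n$ rounds. Since $z_u^+\le1/D_u$, Lemma 1 shows that their endpoints converge to those on $\mathcal T$. It remains to show that the intervals on $\mathcal T$ shrink.

Write $\Delta z=z^+-z^-$ and $\Delta Y=Y^+-Y^-$. In the notation of (14), $\Delta z(h)$ decreases in $h$, because (20) has the form $1/(h+c^\pm)$ with $c^+\le c^-$. The same is true initially. Let $g_n$ be the mean of $\Delta z(0)$ after $n$ steps, at a BS that has $k$ users with probability $kf_k/(p\tau)$. Since $\epsilon=1$, we have $s=1$ and $D\ge D_{\min}:=1+\nu_{\rm r}$. In particular $g_0\le1$.

Condition on $k$, and put $\Sigma=\sum_{j\le k}D_jY_j^-$. Comparing both updates in (20) with $Y_1^-/\Sigma$ gives, at step $n+1$,

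$$\Delta z(0)\le\frac{\Delta Y_1}\Sigma+\frac{Y_1^-\sum_{j\ge2}D_j\Delta Y_j}{\Sigma^2}.$$

Let $S_1$ and $S_2$ be the sums of $r$ and of $r^2$ over the active interferers of all $k$ users. Then $\Sigma\ge D_{\min}\sum_jY_j^-$ and $\Sigma\ge(k+S_1)/N$. The users are exchangeable, so summing over the choice of user 1 yields

$$k\,\mathbb E[\Delta z(0)]\le N\,\mathbb E\Big[\frac{\sum_j(1+D_j/D_{\min})\,\Delta Y_j}{k+S_1}\Big].$$

By Lemma 2, $D_j=1+J_j$ is independent of $(\Delta Y_j,S_1)$, and $\mathbb E[D_j]=D_{\min}+p\delta/(1-\delta)$. An active interferer shares the pilot with probability $p/(1-f_0)$. Conditioning on the ratios and on which interferers are active, we obtain

$$k\,\mathbb E[\Delta z(0)]\le N\Big(2+\frac{p\delta}{1-\delta}\Big)\frac{p\,g_n}{1-f_0}\,\mathbb E\Big[\frac{S_2}{k+S_1}\Big]. \tag{21}$$

Given the $k$ serving losses, the pooled ratios form a PPP of intensity $c\,r^{-\delta-1}$ on $(0,1)$ for some $c$. Let $\phi(r)$ be the conditional mean of $1/(k+S_1+r)$, which decreases in $r$. By Mecke's formula, the conditional means of $S_2/(k+S_1)$ and $S_1/(k+S_1)$ are

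$$c\int_0^1r^{1-\delta}\phi(r)\,dr\qquad\text{and}\qquad c\int_0^1r^{-\delta}\phi(r)\,dr .$$

The density $(1-\delta)r^{-\delta}$ has mean $(1-\delta)/(2-\delta)$. Chebyshev's integral inequality, followed by Jensen's inequality and $\mathbb E[S_1]\le k\delta/(1-\delta)$, therefore gives

$$\mathbb E\Big[\frac{S_2}{k+S_1}\Big]\le\frac{1-\delta}{2-\delta}\,\mathbb E\Big[\frac{S_1}{k+S_1}\Big]\le\frac{\delta(1-\delta)}{2-\delta}.$$

Insert this in (21), multiply by $f_k/(p\tau)$, and sum over $k\ge1$. The result is $g_{n+1}\le\kappa g_n$. After $n$ steps, then,

$$\mathbb E[\Delta Y]\le\frac{p\delta}{2-\delta}\,\kappa^n=\frac{p\,\kappa^n}{\eta-1}.$$

At the root, the nested intervals $\big[\sum_jD_jY_j^-,\ \sum_jD_jY_j^+\big]$ thus have mean length at most the right side of (16). They shrink to a single positive point, which we call $1/\Theta$, and (16) follows.

In the actual network, the corresponding interval contains the reciprocal of the common SINR under every equalizing allocation. Letting $\sigma\to\infty$ and then $n\to\infty$ completes the proof. ∎
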